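\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\pl}{\partial}
\newcommand{\iy}{\infty}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\SR}{\mathcal{S}}
\newcommand{\vp}{\varphi}
\newcommand{\tq}{\tilde q}
\newcommand{\tQ}{\tilde Q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}

\title{A short proof of the Adler--van Moerbeke PDE\\ for the Airy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler and van Moerbeke showed that the logarithm of the two-time
distribution of the Airy process solves a non-linear PDE of third order.
We derive their equation directly from the extended Airy kernel, using
Airy's equation, integration by parts and the rule for differentiating an
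inverse. The PDE turns out to be an elementary identity between the
Wronskians of four functions. No matrix model, asymptotic analysis,
integrable hierarchy or Riemann--Hilbert problem is needed.
\end{abstract}

\tableofcontents

\section{Main result}

Let $\lambda_n(t)$ be the largest eigenvalue of a stationary
Ornstein--Uhlenbeck process on $n\times n$ Hermitian matrices $B$, with
invariant density proportional to $e^{-\Tr B^2}$ and time correlation
$e^{-|t|}$. This is the top particle of Dyson's Brownian motion
\cite{Dyson}. The {\bf Airy process} $A(t)$ is the limit, in
finite-dimensional distributions, of
$$
\sqrt2\,n^{1/6}\bigl(\lambda_n(n^{-1/3}t)-\sqrt{2n}\bigr).
$$
It is stationary and has continuous paths \cite{PS,Johansson}. Its
one-time law is the Tracy--Widom distribution \cite{TW1},
$$
P(A(t)\le u)=F_2(u)=\det(I-K_{\Ai})_{L^2(u,\iy)},
$$
where $K_{\Ai}(\xi,\eta)=\int_0^\iy\Ai(\xi+z)\Ai(\eta+z)\,dz$. The function
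$F_2$ is continuous and positive. For $t_1<t_2$, the two-time law is
\begin{equation}\label{det}
P\bigl(A(t_1)\le u,\ A(t_2)\le v\bigr)
=\det(I-K)_{L^2(u,\iy)\oplus L^2(v,\iy)},
\end{equation}
with the {\bf extended Airy kernel}
\begin{equation}\label{kernel}
K_{ij}(\xi,\eta)=\int_0^{\pm\iy}e^{-z(t_i-t_j)}\Ai(\xi+z)\Ai(\eta+z)\,dz .
\end{equation}
Here and below, the upper limit is $-\iy$ for $(i,j)=(1,2)$ and $+\iy$ for
the other three entries. Pr\"ahofer and Spohn \cite{PS} and Johansson
\cite{Johansson} define the process through this kernel; see
\cite[Section 7]{AvM3} for the passage from Dyson's model. These are the
only facts about $A(t)$ that we use.

The following is Theorem 1.1 of \cite{AvM2}, which settled a question of
Johansson. Subscripts $t,x,y,u,v,\xi,\eta$ denote partial derivatives, and
$\{a,b\}_X:=(Xa)\,b-a\,(Xb)$ is the Wronskian along a vector field $X$.

\begin{theorem}[Adler and van Moerbeke]\label{main}
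For $t=t_2-t_1>0$ and $x,y\in\BR$, the function
$$
h:=\log P\Bigl(A(t_1)<\frac{y+x}{2},\ A(t_2)<\frac{y-x}{2}\Bigr)
$$
is finite and smooth, and solves
\begin{equation}\label{PDExy}
2t\,h_{txy}=(t^2\pl_x-x\pl_y)(h_{xx}-h_{yy})+8\{h_{xy},h_{yy}\}_{\pl_y}.
\end{equation}
Moreover,
\begin{equation}\label{initial}
\lim_{t\searrow0}h=\log F_2\Bigl(\min\Bigl(\frac{y+x}2,\frac{y-x}2\Bigr)\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
Since $F_2$ is continuous, strict and weak inequalities give the same $h$.
We shall work with $u=(y+x)/2$, $v=(y-x)/2$ and
$$
D:=\pl_u+\pl_v=2\pl_y,\qquad \Delta:=\pl_u-\pl_v=2\pl_x .
$$
Then $x=u-v$, $h_{uv}=h_{yy}-h_{xx}$, and
$$
\{Dh_u,Dh_v\}_D=8\{h_{yy}+h_{xy},\,h_{yy}-h_{xy}\}_{\pl_y}
=16\{h_{xy},h_{yy}\}_{\pl_y}.
$$
So equation \eqref{PDExy}, multiplied by $2$, reads
\begin{equation}\label{PDEuv}
t\,(h_{tuu}-h_{tvv})=(xD-t^2\Delta)\,h_{uv}+\{Dh_u,Dh_v\}_D .
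\end{equation}
\end{remark}

The idea of the proof is that $Dh_u$ and $Dh_v$ are the diagonal entries of
a $2\times2$ matrix of the form (column)$\times$(row). Their Wronskian can
therefore be rewritten in terms of off-diagonal quantities. The result is
bilinear in two boundary values $f,g$ of the resolvent of $K$, and each
bilinear term that survives is a derivative of $h$.

The original proof \cite{AvM2,AvM3} starts from a PDE for coupled random
matrices, obtained in \cite{AvM1} from the two-Toda lattice and its Virasoro
constraints. It then expands that PDE at the edge of the spectrum, which
requires convergence of the probabilities together with their derivatives.
This route also covers unions of intervals \cite{AvM3}, and Wang \cite{Wang}
extended it to several times. Bertola and Cafasso \cite{BC} start, as we do,
from \eqref{det}. They identify the determinant with the tau function of a
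$3\times3$ Riemann--Hilbert problem, set up a Lax system, and verify
\eqref{PDExy} by a lengthy substitution whose details they omit. The proof
below avoids both constructions, and all its computations are displayed. We
do not revisit the large-$t$ expansion, which \cite{AvM2} deduces from the
PDE under a conjecture and which Widom \cite{Widom} proved unconditionally.

Our tools are those of Tracy and Widom \cite{TW2,TW3}, who obtained a closed
system of matrix equations from the same resolvent. Formulas \eqref{hu},
\eqref{dkR}, \eqref{first} and \eqref{DQ} below are theirs, up to notation,
and \eqref{second} is a variant of their relation in \cite{TW3} for the
off-diagonal derivatives of the resolvent. We reprove all of these, and we
do not need their second-order equations of Painlev\'e type. Moving the
kernel to a fixed half-line and evaluating the resolvent at the origin is
the method by which Quastel and Remenik \cite{QR} obtain the matrix KP
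equation; its scalar form is in P\"oppe \cite{Poppe}. The formulas
\eqref{ht} are of a type familiar from the two-component KP hierarchy. For
coupled Gaussian matrices of finite size, Rumanov \cite{Rumanov} derived
third-order PDEs by the Tracy--Widom method and compared them with those
from the Toda lattice. What we add is the short passage from these
first-order identities to \eqref{PDExy}, through the Wronskian identity
\eqref{W}. It also links the PDE directly to the quantities of \cite{TW2}, a
connection left open in \cite{AvM2}.

\section{The extended Airy kernel and its resolvent}

The kernel \eqref{kernel} depends on the times only through $t$, so we take
$$
t_1=-t/2,\qquad t_2=t/2 .
$$
Write $u_1=u$, $u_2=v$, $\pl_k=\pl/\pl u_k$, and
$$
\vp_i(\xi;z)=e^{-t_iz}\Ai(\xi+u_i+z),\qquad
\psi_j(\eta;z)=e^{t_jz}\Ai(\eta+u_j+z).
$$
Translating both half-lines in \eqref{det} to $(0,\iy)$ gives
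\begin{equation}\label{L}
e^h=\det(I-L)_{L^2(0,\iy)\oplus L^2(0,\iy)},\qquad
L_{ij}(\xi,\eta)=\int_0^{\pm\iy}\vp_i\psi_j\,dz .
\end{equation}

Let $\SR$ be the set of $2\times2$ matrix kernels that are smooth in
$\xi,\eta\ge0$ and in the parameters $t>0$, $u,v\in\BR$, and that decay with
all their derivatives faster than any power of $\xi+\eta$, locally uniformly
in the parameters. It is an algebra under composition.

For every $\varepsilon>0$, each derivative of $\Ai(s)$ is
$O(e^{-\varepsilon s})$ on $\BR$. Given a compact set of parameters, choose
$\varepsilon$ with $3\varepsilon\le t$ there. On the range of integration in
\eqref{L}, each derivative of $\vp_i\psi_j$ is then
$$
O\bigl((1+|z|)^Ne^{-\varepsilon(\xi+\eta+|z|)}\bigr)\quad\text{for some }N .
$$
Hence $L\in\SR$, and we may differentiate under the integral sign. The
integrand is a rank-one operator, so the same bound shows that $L$ and its
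derivatives are trace class, and that $L$ is smooth in the parameters in
trace norm.

The determinant in \eqref{L} is positive, as we check in the Appendix. So
$h$ is smooth, and we can set
$$
\rho:=(I-L)^{-1},\qquad R:=\rho-I=L\rho=\rho L .
$$
The formula $R=L+L\rho L$ shows that $R\in\SR$. We shall use two rules.

First, if $X_\xi$ and $X_\eta$ are scalar differential operators with
polynomial coefficients in the indicated variable, then $R=L\rho=\rho L$
gives
\begin{equation}\label{rule1}
(X_\xi L)\rho=X_\xi R,\qquad \rho\,(X_\eta L)=X_\eta R .
\end{equation}

Second, let $\delta$ be a derivation of $\SR$, that is, a linear map with
$\delta(MN)=(\delta M)N+M(\delta N)$. Applying it to $R=L+LR$ gives
$(I-L)\,\delta R=(\delta L)\rho$, so
\begin{equation}\label{rule2}
\delta R=\rho\,(\delta L)\,\rho .
\end{equation}
Vector fields in $(t,u,v)$ are derivations. So are commutators with matrices
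depending only on $(t,u,v)$, and so is multiplication of the kernel by
$\xi-\eta$, which is the commutator with multiplication by $\xi$.

\section{The resolvent at the origin}

Define the following functions of $(t,u,v)$:
$$
r_{ij}:=R_{ij}(0,0),\qquad f:=r_{12},\qquad g:=r_{21}.
$$
The first lemma accounts for the linear terms of \eqref{PDEuv}.

\begin{lemma}\label{linear}
We have
\begin{gather}
h_u=r_{11},\qquad h_v=r_{22},\qquad h_{uv}=-fg,\label{hu}\\
h_{tu}=fg_v-gf_v,\qquad h_{tv}=fg_u-gf_u.\label{ht}
\end{gather}
\end{lemma}

\begin{proof}
Fix $k\in\{1,2\}$, let $i$ be the other index, and let $E$ be the
$2\times2$ matrix projecting on the $k$th coordinate. By \eqref{L},
$$
\pl_kL=EL_\xi+L_\eta E .
$$
We use the formula for the logarithmic derivative of a determinant, then
\eqref{rule1}, and compute the trace as an integral over the diagonal (see
\cite{Simon} for these standard facts):
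$$
\pl_kh=-\Tr(\rho\,\pl_kL)=-\Tr(ER_\xi+R_\eta E)
=-\int_0^\iy\frac{d}{ds}R_{kk}(s,s)\,ds=r_{kk}.
$$
Next, \eqref{rule2} and \eqref{rule1} give
$\pl_kR=(I+R)ER_\xi+R_\eta E(I+R)$. The terms quadratic in $R$ add up to
$\int_0^\iy\pl_s\bigl(R(\xi,s)ER(s,\eta)\bigr)ds$, so
\begin{equation}\label{dkR}
\pl_kR=ER_\xi+R_\eta E-R(\xi,0)ER(0,\eta).
\end{equation}
At the origin, the $(i,i)$ entry is $\pl_kr_{ii}=-fg$, which completes
\eqref{hu}. The off-diagonal entries are
\begin{equation}\label{off}
\pl_kr_{ki}=\pl_\xi R_{ki}(0,0)-r_{kk}r_{ki},\qquad
\pl_kr_{ik}=\pl_\eta R_{ik}(0,0)-r_{ik}r_{kk}.
\end{equation}

For the time derivative, put $H_s=\pl_s^2-s-u_k$. Airy's equation
$\Ai''(s)=s\Ai(s)$ says that $H_\xi\vp_k=z\vp_k$ and $H_\eta\psi_k=z\psi_k$.
On the other hand, $\pl_t$ multiplies the integrand of $L_{12}$ by $z$ and
that of $L_{21}$ by $-z$, and it annihilates $L_{11}$ and $L_{22}$.
Therefore
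$$
(-1)^k\pl_tL=(H_\eta L)E-E(H_\xi L),
$$
and the two rules give
$$
(-1)^k\pl_tR=(H_\eta R)E(I+R)-(I+R)E(H_\xi R).
$$
Only the terms quadratic in $R$ contribute to the $(i,i)$ entry, and in
them the potential $s+u_k$ cancels. At the origin we get
\begin{align*}
(-1)^k\pl_tr_{ii}
&=\int_0^\iy\Bigl(R_{ki}(s,0)\,\pl_s^2R_{ik}(0,s)
   -R_{ik}(0,s)\,\pl_s^2R_{ki}(s,0)\Bigr)ds\\
&=r_{ik}\,\pl_\xi R_{ki}(0,0)-r_{ki}\,\pl_\eta R_{ik}(0,0)\\
&=r_{ik}\,\pl_kr_{ki}-r_{ki}\,\pl_kr_{ik},
\end{align*}
the last step by \eqref{off}. The cases $k=2$ and $k=1$ are \eqref{ht}.
\end{proof}

The second lemma accounts for the non-linear term.

\begin{lemma}\label{rankone}
There are smooth functions $q_1,q_2,\tq_1,\tq_2$ of $(t,u,v)$ such that
\begin{alignat}{2}
(D-t_i+t_j)\,r_{ij}&=-q_i\tq_j&\qquad&\text{for all }i,j,\label{first}\\
(t\Delta+u_i-u_j)\,r_{ij}&=-\{q_i,\tq_j\}_D&&\text{for }i\ne j.\label{second}
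\end{alignat}
\end{lemma}

\begin{proof}
Consider the two derivations of $\SR$ given by
$$
(\nabla M)_{ij}=(D-t_i+t_j)M_{ij},\qquad
(\Lambda M)_{ij}=(t\Delta+u_i-u_j+\xi-\eta)M_{ij}.
$$
Both turn the integrand of \eqref{L} into a $z$-derivative. Indeed, with a
prime denoting $\pl/\pl z$,
\begin{equation}\label{prime}
\vp_i'=(D-t_i)\vp_i,\qquad \psi_j'=(D+t_j)\psi_j .
\end{equation}
On $\vp_i$ and $\psi_i$, which depend on $(u,v)$ only through $u_i$, the
operator $-2t_iD$ acts as $t\Delta$. Applying \eqref{prime} twice and using
Airy's equation, we find
\begin{align*}
\vp_i''&=(\xi+u_i+z+t^2/4+t\Delta)\,\vp_i,\\
\psi_j''&=(\eta+u_j+z+t^2/4-t\Delta)\,\psi_j .
\end{align*}
Thus $(\nabla L)_{ij}$ has integrand $(\vp_i\psi_j)'$, and
$(\Lambda L)_{ij}$ has integrand
$$
\vp_i''\psi_j-\vp_i\psi_j''=(\vp_i'\psi_j-\vp_i\psi_j')'.
$$
Whichever the upper limit is, only $z=0$ contributes to the integrals. From
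now on let $\vp,\vp'$ be the column vectors, and $\psi,\psi'$ the row
vectors, of values at $z=0$. Then
$$
\nabla L=-\vp(\xi)\psi(\eta),\qquad
\Lambda L=\vp(\xi)\psi'(\eta)-\vp'(\xi)\psi(\eta).
$$
Put $Q=\rho\vp$ and $\tQ=\psi\rho$, where kernels act on row vectors from
the right. By \eqref{rule2},
\begin{equation}\label{dressed}
\nabla R=-Q(\xi)\tQ(\eta),\qquad
\Lambda R=Q(\xi)\,(\psi'\rho)(\eta)-(\rho\vp')(\xi)\,\tQ(\eta).
\end{equation}
With $q=Q(0)$ and $\tq=\tQ(0)$, the first formula gives \eqref{first}.

Now differentiate $Q=\vp+R\vp$ and $\tQ=\psi+\psi R$. By the product rule,
\eqref{prime} and \eqref{dressed},
\begin{equation}\label{DQ}
\begin{aligned}
(D-t_i)Q_i&=\bigl(\rho\vp'+(\nabla R)\vp\bigr)_i=(\rho\vp')_i-c\,Q_i,\\
(D+t_j)\tQ_j&=\bigl(\psi'\rho+\psi(\nabla R)\bigr)_j=(\psi'\rho)_j-c\,\tQ_j,
\end{aligned}
\end{equation}
with the same scalar $c=\int_0^\iy\tQ\vp=\int_0^\iy\psi Q$ in both lines.
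When we substitute these into the second formula of \eqref{dressed}, $c$
cancels:
$$
(\Lambda R)_{ij}(0,0)=q_i(D+t_j)\tq_j-\tq_j(D-t_i)q_i
=-\{q_i,\tq_j\}_D+(t_i+t_j)\,q_i\tq_j .
$$
For $i\neq j$ we have $t_i+t_j=0$, and this is \eqref{second}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Any four smooth functions satisfy
\begin{equation}\label{W}
\{q_1\tq_1,\,q_2\tq_2\}_D
=\{q_1,\tq_2\}_D\;q_2\tq_1-\{q_2,\tq_1\}_D\;q_1\tq_2 .
\end{equation}
Indeed, both sides are obtained from $q_1\tq_1q_2\tq_2$ by differentiating
one factor at a time, with a plus sign for $q_1,\tq_1$ and a minus sign for
$q_2,\tq_2$.

Take the functions of Lemma \ref{rankone}. By \eqref{hu} and the diagonal
cases of \eqref{first}, we have $q_1\tq_1=-Dh_u$ and $q_2\tq_2=-Dh_v$. The
four factors on the right of \eqref{W} are given by the off-diagonal cases
of \eqref{first} and \eqref{second}. So \eqref{W} becomes
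\begin{align*}
\{Dh_u,Dh_v\}_D
&=(t\Delta f+xf)(Dg-tg)-(t\Delta g-xg)(Df+tf)\\
&=t\,(\Delta f\,Dg-\Delta g\,Df)+(xD-t^2\Delta)(fg).
\end{align*}
By Lemma \ref{linear}, $fg=-h_{uv}$ and
\begin{align*}
h_{tuu}-h_{tvv}&=\pl_u(fg_v-gf_v)-\pl_v(fg_u-gf_u)\\
&=2(f_ug_v-f_vg_u)=\Delta f\,Dg-\Delta g\,Df .
\end{align*}
This proves \eqref{PDEuv}, and hence \eqref{PDExy}.

For the initial condition, stationarity gives
$e^h=P(A(0)\le u,\ A(t)\le v)$. The paths are continuous and
$P(A(0)=v)=0$, so the indicator of $\{A(t)\le v\}$ tends almost surely to
that of $\{A(0)\le v\}$ as $t\searrow0$. By dominated convergence,
$e^h\to F_2(\min(u,v))>0$, which is \eqref{initial}. \qed

\section{Appendix: positivity of the joint probability}

We show that the probability \eqref{det} is positive. It increases with $u$
and $v$, so we may assume $u=v$. Then $S:=I-L_{11}=I-L_{22}$ is
self-adjoint, and it is invertible because its determinant is $F_2(u)>0$.
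The operators $L_{21}$ and $-L_{12}$ are positive semidefinite, being
integrals with positive weights of the kernels $\Ai(\xi+u+z)\Ai(\eta+u+z)$.

Suppose that $(I-L)w=0$ for a real $w=(w_1,w_2)$. This means
$Sw_1=L_{12}w_2$ and $Sw_2=L_{21}w_1$. Therefore
$$
0\ \ge\ \langle w_2,L_{12}w_2\rangle=\langle w_2,Sw_1\rangle
=\langle Sw_2,w_1\rangle=\langle L_{21}w_1,w_1\rangle\ \ge\ 0 .
$$
Both semidefinite forms vanish, so $L_{12}w_2=L_{21}w_1=0$. Then
$Sw_1=Sw_2=0$, and $w=0$. Since $L$ is real and trace class, it follows that
$\det(I-L)\ne0$.

\end{document}
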